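\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,array}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Lu}{\mathrm{L}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\begin{frontmatter}

\title{A short classification of Lorentzian Lie groups of nonzero constant curvature}
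\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boucetta recently described the Lie algebras of Lorentzian Lie groups of nonzero constant curvature under assumptions on the center, the derived ideal, the dimension or the completeness of the metric. We give a short proof of his main theorem by treating all these Lie algebras at once. Such a Lie algebra of dimension $n$ acts on a pseudo-Euclidean space of dimension $n+1$. Either it is $\spl(2,\R)$, or it preserves an isotropic line or plane, and then the eigenvalues of a single element determine its structure. This leaves three solvable families.

The argument also removes the completeness assumption in the semisimple case, settles the two cases left open by Boucetta, and shows that two entries have to be added to his tables in dimensions three and four.
\end{abstract}

\begin{keyword}
Lie algebras \sep left-invariant Lorentzian metrics \sep constant curvature \sep prehomogeneous representations
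\MSC 53C50 \sep 53C30 \sep 22E60
\end{keyword}

\end{frontmatter}

\section{Introduction}

A \emph{Lorentzian Lie group} is a Lie group $G$ of dimension $n\ge2$ with a left-invariant metric $h$ of signature $(-,+,\ldots,+)$. Its Lie algebra $\g$, with the scalar product $\ip{\,}{\,}$ induced by $h$, is a \emph{Lorentzian Lie algebra}. Isomorphisms of Lorentzian Lie algebras are understood to be isometric. The Levi-Civita connection is given by the unique linear map $\Lu:\g\to\so(\g)$ such that $[x,y]=\Lu_xy-\Lu_yx$. The sectional curvature is constant and equal to $k$ when
\begin{equation}\label{curv}
\Lu_{[x,y]}-[\Lu_x,\Lu_y]=k\,x\wedge y,\qquad\text{where}\quad (x\wedge y)z=\ip xz y-\ip yz x .
\end{equation}
We are concerned with $k\neq0$. After multiplying $h$ by $|k|$, we may and always do assume that $k=\pm1$.

In Riemannian signature, the groups of negative curvature are understood through the work of Milnor \cite{Milnor} and Heintze \cite{Heintze}. Lorentzian examples of constant curvature were studied by Nomizu \cite{Nomizu} and Barnet \cite{Barnet}, and the four-dimensional Einstein case by Calvaruso and Zaeim \cite{CZ}.

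The closest work to ours is that of Boucetta \cite{B}. He separates cases according to the causal type of the center and of the derived ideal, and in each case expands \eqref{curv} into a system of equations. Solving these systems involves Heintze's structure theory, the normal forms of self-adjoint Lorentzian operators and the classification of three-dimensional metrics. For semisimple groups he assumes completeness, and uses homotopy groups and Onishchik's classification of decompositions of simple Lie algebras.

Our purpose is to prove his main theorem without these tools. It turns out to be easier to make no assumption on $\g$, and to prove the following statement first. Brackets that are not listed, or implied by skew-symmetry, are zero.

\begin{theo}\label{models}
A Lorentzian Lie algebra has constant curvature $k=\pm1$ if and only if it is isomorphic to one of the following models.
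\begin{enumerate}
\item[\rm(S)] $\g=\spl(2,\R)$ with the metric $\frac18\kappa$, where $\kappa$ is the Killing form, and $k=-1$.
\item[\rm(I)] $\g=\R d\oplus\h$, where $\ip dd=-k$ and $\h=d^\perp$, and for some $B\in\so(\h)$,
\[ [d,x]=x+Bx,\qquad x\in\h. \]
\end{enumerate}
In the remaining two models, $k=-1$ and $\g$ is the orthogonal sum of a line $\R d$, a plane $\Span\{e,f\}$ and a Euclidean space $V$, with $\ip dd=\ip ef=1$ and $\ip ee=0$. The letters $v,w$ denote arbitrary vectors of $V$, and $B\in\so(V)$.
\begin{enumerate}
\item[\rm(II)] $\ip ff=0$, and for some unit vector $v_0\in\ker B$,
\[ [d,e]=\tfrac32e,\qquad [d,v]=v+Bv,\qquad [d,f]=\tfrac12f,\qquad [f,v]=\ip{v_0}{v}e. \]
\item[\rm(III)] $\ip ff=\e\in\{-1,0,1\}$ and
\[ [d,e]=2e,\quad [d,v]=v+Bv,\quad [f,v]=(F+A)v,\quad [v,w]=\bigl(\ip{Av}{w}-\ip{Aw}{v}\bigr)e, \]
where $F\in\so(V)$ and $A\in\mathrm{End}(V)$ satisfy
\begin{equation}\label{constraints}
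[B,F]=[B,A]=0,\qquad [F,A]=A^2-\e\,\Id_V .
\end{equation}
\end{enumerate}
\end{theo}

Models (I) and (III), and model (II) for $n=4$, appear in \cite{B}. As there, \eqref{constraints} is part of the description of the family, and we do not claim that the models are pairwise nonisomorphic. What Theorem~\ref{models} adds is that the list is exhaustive in every dimension.

Boucetta's main theorem \cite[Theorem~1.2]{B} then follows by inspection. The tables are collected in Section~\ref{tables}.

\begin{theo}\label{main}
Let $(G,h)$ be a Lorentzian Lie group of nonzero constant curvature, normalized to be $\pm1$, and let $\g$ be its Lorentzian Lie algebra.
\begin{enumerate}
\item If $\g$ has nontrivial center, it is isomorphic to an entry of Table~\ref{T1}.
\item If $[\g,\g]$ is Euclidean or degenerate, $\g$ is isomorphic to an entry of Table~\ref{T2}.
\item If $\dim\g\le4$, then $\g$ is isomorphic to an entry of Table~\ref{T3} or Table~\ref{T4}.
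\item If $\g$ is not solvable, and in particular if it is semisimple, then $\g\simeq\spl(2,\R)$ and $h$ is a multiple of the Killing metric. Conversely, every connected group with Lie algebra $\spl(2,\R)$ has a complete left-invariant Lorentzian metric of constant curvature $-1$.
\end{enumerate}
\end{theo}

This differs from the statement in \cite{B} in two respects. First, the fourth assertion does not assume completeness. Second, the third assertion is false with the tables printed in \cite{B}. Two entries are missing there, and we mark them with a star (see Remark~\ref{missing}). All our other entries belong to the corresponding tables of \cite{B}.

Two cases are left open in \cite{B}: perfect Lie algebras, and nonperfect ones with Lorentzian derived ideal. By Theorem~\ref{models}, the only perfect example is (S). The examples of the second kind are the models (II), and the models (I) with $k=-1$ and $\Id+B$ invertible.

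The methods we combine are classical. The representation of Section~\ref{linear} is the orthogonal case of Agaoka's description of invariant flat projective structures \cite{Agaoka}; see also \cite{Kato}. The determinant of Section~\ref{reduction} is the usual relative invariant of an \'etale representation \cite[Section~5.4]{Baues}. Sorting subalgebras of an orthogonal Lie algebra by their invariant isotropic subspaces is standard in holonomy theory \cite{DO,DL,Galaev}, but we need none of the classifications obtained there. Comparing eigenvalues in a commutator equation is a device already used in \cite{B}. From Lie theory we use only the theorems of Levi and Weyl, the representations of $\spl(2,\C)$, Cartan subalgebras, and the following fact \cite[Chapter~I, \S6.5]{Bourbaki}: a completely reducible linear Lie algebra in characteristic zero is reductive, and its center consists of semisimple endomorphisms.

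The paper is organized as follows. Section~\ref{linear} turns \eqref{curv} into a statement about subalgebras of $\so(W)$, where $\dim W=n+1$. Section~\ref{reduction} shows that, apart from (S), such a subalgebra preserves an isotropic line or an isotropic plane of a special kind. These two cases are solved in Sections~\ref{line} and~\ref{plane}, which completes the proof of Theorem~\ref{models}. Section~\ref{deduction} deduces Theorem~\ref{main}.

A subspace is called \emph{isotropic} if the scalar product vanishes on it. For subspaces $U,U'$ we write $U\wedge U'$ for the span of the operators $y\wedge z$ with $y\in U$ and $z\in U'$. All commutators below are computed from the identity
\begin{equation}\label{leibniz}
[X,y\wedge z]=Xy\wedge z+y\wedge Xz,\qquad X\text{ skew-symmetric}.
\end{equation}

\section{The linear model}\label{linear}

In this section we replace the curvature condition by a representation. Given a Lorentzian vector space $\g$ and $k=\pm1$, form the orthogonal sum
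\[ W=\g\oplus\R p,\qquad \ip pp=k . \]
Its index is $1$ if $k=1$, and $2$ if $k=-1$.

\begin{pr}\label{model}
The Lie brackets on $\g$ of constant curvature $k$ correspond to the linear maps $\g\to\so(W)$, $x\mapsto\hat x$, such that $\hat xp=x$ and whose image $\hg$ is a subalgebra. The bracket is $[x,y]=[\hat x,\hat y]p$, and $x\mapsto\hat x$ is a Lie algebra isomorphism onto $\hg$.
\end{pr}

\begin{proof}
The linear maps $\g\to\so(W)$ with $\hat xp=x$ are exactly those given by
\[ \hat xy=\Lu_xy-k\ip xy p,\qquad y\in\g, \]
for some linear map $\Lu:\g\to\so(\g)$. Put $[x,y]=\Lu_xy-\Lu_yx=[\hat x,\hat y]p$. The skew-symmetric operator $\widehat{[x,y]}-[\hat x,\hat y]$ kills $p$, so it preserves $\g$. Its restriction to $\g$ is
\[ \Lu_{[x,y]}-[\Lu_x,\Lu_y]-k\,x\wedge y . \]
If $\Lu$ is the Levi-Civita map of a bracket of constant curvature $k$, this vanishes, and $x\mapsto\hat x$ is an injective homomorphism. Conversely, if $\hg$ is a subalgebra, then $\widehat{[x,y]}-[\hat x,\hat y]$ is an element of $\hg$ that kills $p$, so it is zero. Hence $[\,,]$ is a Lie bracket, $\Lu$ is its Levi-Civita map, and \eqref{curv} holds.
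\end{proof}

From now on $\g$ has constant curvature $k$, and \emph{invariant} means invariant under $\hg$. We shall often use that no nonzero element of $\hg$ kills $p$, and that
\begin{equation}\label{pair}
\ip xw=-\ip{p}{\hat xw},\qquad x\in\g,\ w\in W .
\end{equation}

\begin{Le}\label{degenerate}
An invariant subspace $U\neq0,W$ is degenerate and is not contained in $\g$.
\end{Le}

\begin{proof}
Suppose that $W=U\oplus U^\perp$, and write $p=p_1+p_2$ accordingly. For $x\in\g$ we have $\ip{x}{p_1}=\ip{\hat xp_1}{p_1}+\ip{\hat xp_2}{p_1}=0$, so $p_1\in\R p$. Thus $p$ lies in $U$ or in $U^\perp$. This is impossible, because $W=\R p+\hg p$. If $U\subset\g=p^\perp$, then \eqref{pair} shows that $U$ is also orthogonal to $\g$, so $U=0$.
\end{proof}

We also recall an elementary normal form.

\begin{Le}\label{boost}
Let $\h$ be a pseudo-Euclidean space of index at most one, and let $B\in\so(\h)$ have an eigenvalue with nonzero real part. Then
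\[ \h=\R e\oplus V\oplus\R e',\qquad Be=\beta e,\qquad Be'=-\beta e',\qquad \beta>0, \]
where $e,e'$ are null, $\ip{e}{e'}=1$, and $V=\{e,e'\}^\perp$ is Euclidean and $B$-invariant.
\end{Le}

\begin{proof}
The generalized eigenspaces of two eigenvalues are orthogonal unless the eigenvalues add up to zero. Hence the $B$-invariant subspaces of $\h$ belonging to the eigenvalues of positive and of negative real part are isotropic and dual to each other. They are therefore lines.
\end{proof}

\section{Reduction to an invariant isotropic line or plane}\label{reduction}

We begin with the completely reducible case, which contains the semisimple one by Weyl's theorem.

\begin{pr}\label{reductive}
If $W$ is a completely reducible $\hg$-module, then $\g$ is the model {\rm(S)}. This model has constant curvature $-1$.
\end{pr}

\begin{proof}
The Lie algebra $\g$ is reductive, hence unimodular. Fix a basis $x_1,\ldots,x_n$ of $\g$ and consider the homogeneous polynomial of degree $n+1$
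\[ P(w)=\det(w,\hat x_1w,\ldots,\hat x_nw),\qquad P(p)\neq0 . \]
For $g=\exp\hat x$ we have $P(gw)=\det(g)\det(\mathrm{Ad}_g)^{-1}P(w)=P(w)$. The vectors $t\exp(\hat x)p$, with $t>0$ and $x\in\g$, fill a neighborhood of $p$, and they satisfy
\[ P(w)^2=P(p)^2\,\bigl(k\ip ww\bigr)^{n+1}. \]
This polynomial identity therefore holds on all of $W_\C$.

If a nonzero $X\in\hg_\C$ kills $w$, then $P(w)=0$, so $w$ is null. Thus $\ker X$ is isotropic. If $X$ is also diagonalizable, then $\ker X$ is complementary to $\mathrm{Im}\,X=(\ker X)^\perp$, so $\ker X=0$.

A Cartan subalgebra $\mathfrak t$ of $\hg_\C$ consists of diagonalizable operators. By what we have just seen, a weight of $\mathfrak t$ in $W_\C$ vanishes at no nonzero element of $\mathfrak t$. Hence $\dim\mathfrak t=1$. As $n\ge2$, we get $\g_\C\simeq\spl(2,\C)$, and $W_\C$ is a four-dimensional module without zero weight. It is not $S^3\C^2$, whose invariant bilinear forms are skew-symmetric. So it is $\C^2\oplus\C^2$, on which $\hat x^2=\frac18\kappa(x,x)\Id$. Consequently
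\[ \ip xx=-\ip{\hat x^2p}{p}=-\tfrac k8\,\kappa(x,x). \]
Since the metric is Lorentzian, $\g\simeq\spl(2,\R)$ and $k=-1$.

For the last assertion, apply Proposition~\ref{model} to $W=M_2(\R)$ with the quadratic form $-\det$, taking for $p$ the identity matrix and for $\hat x$ the left multiplication by $x\in\spl(2,\R)$.
\end{proof}

Call an invariant isotropic plane $\Pi$ \emph{admissible} if the restriction $\hg|_\Pi$ is two-dimensional and contains $\Id_\Pi$.

\begin{pr}\label{trichotomy}
If $\g$ is not the model {\rm(S)}, then $W$ contains an invariant isotropic line or an admissible plane.
\end{pr}

\begin{proof}
Let $\Pi$ be a minimal nonzero invariant subspace. By Proposition~\ref{reductive}, $\Pi\neq W$. By Lemma~\ref{degenerate}, the invariant subspace $\Pi\cap\Pi^\perp$ is nonzero, so it equals $\Pi$. Thus $\Pi$ is an isotropic line or plane.

Suppose that it is a plane, and put $\af=\hg|_\Pi$. The map $\g\to\Pi^*$, $x\mapsto\ip{x}{\cdot}$, is onto because $p\notin\Pi$, and it factors through $\af$ by \eqref{pair}. So $\dim\af\ge2$. Being irreducible, $\af$ is reductive, so either it is abelian or it contains $\spl(\Pi)$. In the first case it lies in its commutant, which is a division algebra of dimension at most two by Schur's lemma. It then equals its commutant, and $\Pi$ is admissible.

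It remains to exclude the second case. By Levi's theorem, some subalgebra $\s\subset\hg$ restricts isomorphically onto $\spl(\Pi)$. It acts trivially on $\Pi^\perp/\Pi$, which is Euclidean, and $W/\Pi^\perp\simeq\Pi^*\simeq\Pi$ as $\s$-modules. By Weyl's theorem, $W$ is the orthogonal sum of a trivial $\s$-module $V$ and an $\s$-module $U\simeq\Pi\oplus\Pi$, and $\Pi^\perp=\Pi\oplus V$. If $V=0$, then $n=3$ and $\hg=\s$, which is excluded by Proposition~\ref{reductive}. So $V\ne0$, and $V$ is not invariant by Lemma~\ref{degenerate}.

In the decomposition
\[ \so(W)=\so(V)\oplus\so(U)\oplus(U\wedge V), \]
the first two summands have even $\s$-weights and the last has odd weights. Since $\hg$ is an $\s$-submodule that does not preserve $V$, it meets $U\wedge V$ nontrivially. An element of this intersection maps $V$ into $U\cap\Pi^\perp=\Pi$, so it belongs to $\Pi\wedge V\simeq\Pi\otimes V$. Every nonzero submodule of $\Pi\otimes V$ contains $\Pi\otimes v$ for some $v\neq0$. Hence $\hg$ contains $\Pi\wedge v$, and also $[\Pi\wedge v,\Pi\wedge v]=\Pi\wedge\Pi$. In other words, it contains $y\wedge z$ for all $y,z$ in the three-dimensional space $\Pi\oplus\R v$. Choosing $y,z$ independent and orthogonal to $p$ gives a nonzero element of $\hg$ that kills $p$, a contradiction.
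\end{proof}

\section{The case of an invariant isotropic line}\label{line}

Here the structure is governed by one linear equation, which we solve by comparing eigenvalues.

\begin{pr}\label{propline}
If $W$ contains an invariant isotropic line, then $\g$ is of type {\rm(I)} or {\rm(II)}, or $W$ contains an admissible plane. The models {\rm(I)} and {\rm(II)} have constant curvature $k$.
\end{pr}

\begin{proof}
By Lemma~\ref{degenerate}, the line is spanned by a vector $\ell=p+d$ with $d\in\g$, and then $\ip dd=-k$. Let $\h$ be the orthogonal of $d$ in $\g$. By \eqref{pair},
\[ \hat x\ell=-k\ip xd\,\ell,\qquad x\in\g. \]
In particular $\hat d\ell=\ell$. So $\hat d$ exchanges $p$ and $d$, and restricts to some $B\in\so(\h)$. For $x\in\h$, the operator $\hat x-k\,\ell\wedge x$ kills $p$ and $\ell$. Thus
\[ \hat x=k\,\ell\wedge x+M_x,\qquad M_x\in\so(\h). \]
For $x,y\in\h$, identity \eqref{leibniz} gives
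\[ [\hat d,\hat x]=k\,\ell\wedge(x+Bx)+[B,M_x],\qquad
[\hat x,\hat y]=k\,\ell\wedge(M_xy-M_yx)+[M_x,M_y]. \]
Therefore $[d,x]=x+Bx$ and $[x,y]=M_xy-M_yx$, and $\hg$ is closed under brackets exactly when
\begin{equation}\label{M}
M_{x+Bx}=[B,M_x]\qquad\text{and}\qquad M_{[x,y]}=[M_x,M_y].
\end{equation}

If $M=0$, we have the model (I). Suppose that $M\neq0$. The first equation says that $M$ intertwines $\Id+B$ with $\ad_B$, so these operators have a common eigenvalue. This cannot happen if all the eigenvalues of $B$ are purely imaginary. So Lemma~\ref{boost} applies, $\h$ is Lorentzian and $k=-1$. The real parts of the eigenvalues of the two operators are as follows:
\[
\begin{array}{c|ccc}
\Id+B\ \text{on}&\R e&V&\R e'\\ \hline
&1+\beta&1&1-\beta
\end{array}
\qquad\quad
\begin{array}{c|ccc}
\ad_B\ \text{on}&e\wedge V&\R\,e\wedge e'\oplus\so(V)&e'\wedge V\\ \hline
&\beta&0&-\beta
\end{array}
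\]
The map $M$ respects these real parts. Hence $M_e=0$, and $\beta$ is $\frac12$ or $1$.

\smallskip\noindent\emph{Case 1: $\beta=\frac12$.} Then $M$ vanishes on $V$, and $M_{e'}=v_0\wedge e$ for some nonzero $v_0\in V$. The first equation of \eqref{M} reduces to $Bv_0=0$. Replacing $(e,e')$ by $(te,e'/t)$ divides $v_0$ by $t^2$, so we may assume that $v_0$ is a unit vector. With $f=e'$, this is the model (II).

\smallskip\noindent\emph{Case 2: $\beta=1$.} Then $M_v\in e\wedge V$ for $v\in V$, and $M_{e'}e\in\R e$. Put $\Pi=\Span\{\ell,e\}$. For $x\in\h$ we have $\hat x\ell=0$ and $\hat xe=\ip xe\ell+M_xe$. So $\hat x$ vanishes on $\Pi$ for $x\in\R e\oplus V$, while $\widehat{e'}$ preserves $\Pi$ and is not scalar on it. Since $\hat d|_\Pi=\Id_\Pi$, the plane $\Pi$ is admissible.

\smallskip
Conversely, \eqref{M} holds for $M=0$. It also holds for the map $M$ of Case~1, where both sides of the second equation vanish because $M$ has rank one and $[\h,\h]=\R e\subset\ker M$. Proposition~\ref{model} gives the last assertion.
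\end{proof}

\section{The case of an admissible plane}\label{plane}

In this last case, an element acting as the identity on the plane grades the Lie algebra.

\begin{pr}\label{propplane}
If $W$ contains an admissible plane $\Pi$, then $\g$ is of type {\rm(III)}. The models {\rm(III)} have constant curvature $-1$.
\end{pr}

\begin{proof}
The index of $W$ is two, so $k=-1$. Write $\hg|_\Pi=\Span\{\Id,N\}$, where $N$ is traceless and is scaled so that $N^2=\e\,\Id$ with $\e\in\{-1,0,1\}$. By Lemma~\ref{degenerate}, $\Pi\cap\g$ is a line $\R e$ and this line is not invariant. So $Ne\notin\g$, and we can scale $e$ so that
\[ \ell:=Ne=p+d,\qquad d\in\g . \]
Then $N\ell=\e e$, $\ip dd=1$ and $\ip de=0$. Applying \eqref{pair} with $w=\ell$ and $w=e$, we find
\[ \hat x|_\Pi=\ip xd\,\Id+\ip xe\,N,\qquad x\in\g . \]
In particular $\hat d|_\Pi=\Id$, so $\hat d$ exchanges $p$ and $d$, and $\hat de=e$. Lemma~\ref{boost}, applied to the restriction of $\hat d$ to $\{p,d\}^\perp$, gives
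\[ W=\Pi\oplus V\oplus\Pi',\qquad \Pi'=\Span\{p-d,e'\}. \]
Here $\hat d$ acts on the three summands as $\Id$, some $B\in\so(V)$, and $-\Id$. Note that $p\in\Pi\oplus\Pi'=V^\perp$.

\smallskip\noindent\emph{Step 1: the grading.} The stabilizer of $\Pi$ in $\so(W)$ is $\q_0\oplus\q_1\oplus\q_2$, where $\q_0$ consists of the operators preserving $\Pi$, $V$ and $\Pi'$, and
\[ \q_1=V\wedge\Pi,\qquad \q_2=\R\,e\wedge\ell . \]
The eigenvalues of $\ad_{\hat d}$ on $\q_j$ have real part $j$. Since $\hat d\in\hg$, it follows that $\g=\g_0\oplus\g_1\oplus\g_2$, where $\g_j=\{x:\hat x\in\q_j\}$. Evaluating at $p$ gives $\g_1\subset V$ and $\g_2\subset\R e$. An element of $\q_0$ that vanishes on $\Pi$ also vanishes on the dual space $\Pi'$, hence at $p$. So $\g_0$ embeds in $\Span\{\Id,N\}$. As $n=\dim V+3$, all three inclusions are equalities.

Let $f\in\g_0$ be the element with $\hat f|_\Pi=N$, and put $F=\hat f|_V$. We have $\hat f\ell=\e e$. Pairing $\hat f(p-d)\in\Pi'$ with $\ell$ and $e$ gives $\hat f(p-d)=2e'$. Hence $f=\hat fp=e'+\frac\e2e$, and the metric is that of (III). Since $\g_2=\R e$ and $\g_1=V$, there is $A\in\mathrm{End}(V)$ such that
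\[ \hat e=e\wedge\ell,\qquad \hat v=v\wedge\ell+Av\wedge e,\qquad v\in V. \]

\smallskip\noindent\emph{Step 2: the brackets.} The commutator $[\hat d,\hat f]$ is zero on $V^\perp$ and equals $[B,F]$ on $V$. By \eqref{leibniz}, $[\hat d,\hat e]=2\hat e$, $[\hat f,\hat e]=[\hat v,\hat e]=0$, and
\begin{align*}
[\hat d,\hat v]&=(v+Bv)\wedge\ell+(Av+BAv)\wedge e,\\
[\hat f,\hat v]&=(Fv+Av)\wedge\ell+(FAv+\e v)\wedge e,\\
[\hat v,\hat w]&=\bigl(\ip{Av}{w}-\ip{Aw}{v}\bigr)\,\hat e .
\end{align*}
These commutators all lie in $\hg$ if and only if
\[ [B,F]=0,\qquad A(\Id+B)=A+BA,\qquad A(F+A)=FA+\e\,\Id, \]
which is \eqref{constraints}. Evaluating them at $p$ gives the brackets of (III).

Conversely, given the data of (III), put $\ell=p+d$ and $e'=f-\frac\e2e$, and define $\hat d,\hat f,\hat e,\hat v$ as above. These operators send $p$ to $d,f,e,v$, and by Step~2 they span a subalgebra. So Proposition~\ref{model} applies.
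\end{proof}

Propositions \ref{reductive}, \ref{trichotomy}, \ref{propline} and \ref{propplane} together prove Theorem~\ref{models}.

\section{Proof of Theorem \ref{main}}\label{deduction}

It remains to read off the center, the derived ideal and the small dimensions from the four models. The last column of each table gives the required change of basis. Note first that the model (III) with $\e=0$ and $A=F=0$ is the same as the model (I) in which $B$ has the eigenvalues $\pm1$; this follows from Lemma~\ref{boost}.

\subsection{The center}

The models (S) and (II) have trivial center; in (II), the kernel of $\ad_d$ is $\R d$, and $d$ is not central. The center of (I) is $\ker(\Id+B)$. If it is nonzero, we are in the overlap with (III) just noted.

In (III), the kernel of $\ad_d$ is $\Span\{d,f\}$, and $[sd+tf,e]=2se$. So the center is nontrivial exactly when $f$ is central, that is, when $A=-F$. Then $A$ is skew-symmetric, and $A^2=\e\,\Id_V$ by \eqref{constraints}. If $\e=1$, this forces $V=0$, which gives row~1 of Table~\ref{T1}. If $\e=-1$, we get row~2. If $\e=0$, then $A=F=0$, and we get row 1, 3 or~4 according as $\dim V$ is $0$, $1$ or larger. This proves the first assertion.

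\subsection{The derived ideal}

The derived ideals of the models are as follows: $\g$ for (S), $(\Id+B)\h$ for (I), $d^\perp$ for (II), and $\R e\oplus V$ for (III). Those of (S) and (II) are Lorentzian, while (I) and (III) are the two rows of Table~\ref{T2}. This proves the second assertion.

In (I), (II) and (III) the derived ideal is nilpotent, so $\g$ is solvable. The metric of (S) is bi-invariant. Its geodesics are the translates of one-parameter subgroups, so it is complete. This proves the fourth assertion.

\subsection{Dimensions two and three}

If $n=2$, then $\g$ is of type (I) with $B=0$, which is row~1 of Table~\ref{T3}. Let $n=3$. The model (S) is row~2, and (II) does not occur. In (I) with $k=1$, the plane $\h$ is Euclidean and $B$ is zero or an infinitesimal rotation, giving rows 3 and~4. In (I) with $k=-1$, the plane $\h$ has a null basis in which $B=\diag(\beta,-\beta)$ with $\beta\ge0$, giving rows 5--7. In (III) we have $V=0$. The value $\e=0$ is of type (I), and $\e=1,-1$ give rows 8 and~9.

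\subsection{Dimension four}

In (I) we have $\dim\h=3$, so $B=y\wedge z$ for some $y,z\in\h$. If $B=0$, we get row~2 of Table~\ref{T4}. Otherwise we get row 1, 3 or~6, according as the plane $\Span\{y,z\}$ is Euclidean, Lorentzian or degenerate. In the degenerate case, write $B=E_2\wedge E_1$ with $E_2$ a unit vector and $E_1\perp E_2$ null, and take $E_3\perp E_2$ null with $\ip{E_1}{E_3}=-1$.

In (II) we have $V=\R v_0$ and $B=0$, which is row~5. In (III) we have $\dim V=1$, so $B=F=0$ and $A$ is a scalar with $A^2=\e$. If $A=0$, then $\g$ is of type (I). Otherwise $\e=1$, and after changing the signs of $e$ and $f$ if necessary, $A=1$. This is row~4. The third assertion follows, and Theorem~\ref{main} is proved.\qed

\begin{rem}\label{missing}
The two starred entries are needed. In row~6 of Table~\ref{T4}, the derived ideal is abelian of dimension three and $E_4$ acts on it non-semisimply. In Table~4 of \cite{B}, whenever the derived ideal is abelian of dimension three, every element outside it acts on it semisimply. So this entry is absent from that table even as an abstract Lie algebra. Row~9 of Table~\ref{T3} has timelike center, whereas every nontrivial center in Table~3 of \cite{B} is null or spacelike; here only the metric is missing. Both entries do belong to families in Tables 1 and~2 of \cite{B}.
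\end{rem}

\section{Tables}\label{tables}

The tables and their rows are numbered as in \cite{B}, with the two starred rows appended. The families of \cite{B} are stable under homotheties, and we list them for $|k|=1$. Some of them contain further parameters that our proof shows to be unnecessary. In the notation of \cite{B}, it suffices to take
\begin{itemize}
\item $\alpha=0$ and $a_0=0$ in row~4 of Table~\ref{T1};
\item $|z|=\mu=1$, $\lambda=0$, $p=w=0$ and $\rho=\e$ in row~2 of Table~\ref{T2};
\item $\lambda=1$ and $y=2$ in row~8 of Table~\ref{T3};
\item $\lambda=0$ and $\gamma=c=1$ in row~4 of Table~\ref{T4}.
\end{itemize}
We write $h_{ij}=\ip{E_i}{E_j}$, and entries not determined by those listed are zero. Where $V$ occurs, it is the Euclidean orthogonal complement of the $E_i$, with $v,w\in V$ and $B,F\in\so(V)$. In a basis, $v_1$ denotes a unit vector of $V$. For the models (I) in Tables \ref{T3} and~\ref{T4} we indicate the multiple of $d$; the other $E_i$ form a basis of $\h$ in which $B$ has its normal form. Unless $k$ is mentioned, $k=-1$.

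\begin{table}[!htbp]
\centering\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|P{5.2cm}|P{2.9cm}|P{3cm}|}
\hline
&Brackets&Metric&Basis in model (III)\\ \hline
1&$[E_1,E_2]=E_2$&$h_{11}=\frac14$, $h_{23}=1$, $h_{33}=\e\in\{0,1\}$&$(\frac12d,\,e,\,f)$\\ \hline
2&$[E_1,v]=v+Bv$, $[E_1,E_2]=2(E_2+E_3)$, $[v,w]=2\ip{Av}{w}(E_2+E_3)$, with $A\in\so(V)$, $A^2=-\Id$, $[A,B]=0$&$\diag(1,1,-1)$&$(d,\,e+f,\,-f)$\\ \hline
3&$[E_1,E_3]=E_1$, $[E_2,E_3]=\frac12E_2$&$h_{14}=h_{22}=1$, $h_{33}=\frac14$&$(e,\,v_1,\,-\frac12d,\,f)$\\ \hline
4&$[E_1,v]=v+Bv$, $[E_1,E_2]=2E_2$, with $\dim V\ge2$&$h_{11}=h_{23}=1$&$(d,\,e,\,f)$\\ \hline
\end{tabular}
\caption{Nontrivial center.}\label{T1}
\end{table}

\begin{table}[!htbp]
\centering\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|P{5.2cm}|P{2.9cm}|P{3cm}|}
\hline
&Brackets&Metric&Model and basis\\ \hline
1&$[x,y]=\ip xu Ey-\ip yu Ex$, with $E=C+\lambda\Id$, $C\in\so(\g)$, $Cu=0$&Lorentzian, $k=-\lambda^2\ip uu$&(I): $u=d$, $\lambda=-k$, $C|_\h=-kB$\\ \hline
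2&$[E_1,E_2]=2E_2$, $[E_3,E_1]=\e E_2$, $[E_1,v]=v+Bv$, $[E_3,v]=(F+A)v$, $[v,w]=(\ip{Av}{w}-\ip{Aw}{v})E_2$, subject to \eqref{constraints}&$h_{11}=h_{23}=1$&(III): $(d,\,e,\,f-\frac\e2e)$\\ \hline
\end{tabular}
\caption{Euclidean or degenerate derived ideal.}\label{T2}
\end{table}

\begin{table}[!htbp]
\centering\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|P{5cm}|P{2.9cm}|P{3cm}|}
\hline
&Brackets&Metric&Model and basis\\ \hline
1&$[E_1,E_2]=E_1$&$\diag(k,-k)$, $k=\pm1$&(I): $E_2=-d$\\ \hline
2&$[E_1,E_2]=2E_3$, $[E_3,E_2]=2E_1$, $[E_3,E_1]=2E_2$&$\diag(-1,1,1)$&(S)\\ \hline
3&$[E_2,E_1]=E_2$, $[E_3,E_1]=E_3$&$\diag(-1,1,1)$, $k=1$&(I): $E_1=-d$\\ \hline
4&$[E_1,E_2]=aE_2+E_3$, $[E_1,E_3]=-E_2+aE_3$, $a\neq0$&$\diag(-a^2,1,1)$, $k=1$&(I): $E_1=ad$\\ \hline
5--7&$[E_1,E_3]=E_1$, $[E_2,E_3]=\frac{1-\beta}{1+\beta}E_2$, $\beta\ge0$ (row 5: $\beta=0$; row 6: $\beta=1$)&$h_{12}=1$, $h_{33}=(1+\beta)^{-2}$&(I): $E_3=-d/(1+\beta)$\\ \hline
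8&$[E_1,E_2]=E_2$&$h_{12}=h_{33}=1$, $h_{23}=2$&(III), $\e=1$: $(\frac12(d-e+f),\,2e,\,f)$\\ \hline
$9^*$&$[E_1,E_2]=E_2$&$h_{11}=\frac14$, $h_{23}=1$, $h_{33}=-1$&(III), $\e=-1$: $(\frac12d,\,e,\,f)$\\ \hline
\end{tabular}
\caption{Dimensions two and three.}\label{T3}
\end{table}

\begin{table}[!htbp]
\centering\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|P{5.1cm}|P{2.9cm}|P{3cm}|}
\hline
&Brackets&Metric&Model and basis\\ \hline
1&$[E_1,E_4]=aE_1$, $[E_2,E_4]=aE_2+E_3$, $[E_3,E_4]=-E_2+aE_3$, $a\ne0$&$\diag(k,1,1,-ka^2)$, $k=\pm1$&(I): $E_4=-ad$\\ \hline
2&$[E_i,E_4]=E_i$, $i=1,2,3$&$\diag(1,1,k,-k)$, $k=\pm1$&(I): $E_4=-d$\\ \hline
3&$[E_1,E_4]=E_1$, $[E_2,E_4]=(1+\beta)E_2$, $[E_3,E_4]=(1-\beta)E_3$, $\beta>0$&$h_{11}=h_{23}=h_{44}=1$&(I): $E_4=-d$\\ \hline
4&$[E_3,E_1]=2E_1$, $[E_3,E_2]=E_2$, $[E_4,E_2]=E_2$&$h_{14}=h_{22}=1$, $h_{33}=h_{44}=1$&(III): $(e,\,v_1,\,d,\,f)$\\ \hline
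5&$[E_2,E_3]=E_1$, $[E_1,E_4]=\frac32E_1$, $[E_2,E_4]=E_2$, $[E_3,E_4]=\frac12E_3$&$h_{13}=h_{22}=h_{44}=1$&(II): $(e,\,-v_0,\,f,\,-d)$\\ \hline
$6^*$&$[E_1,E_4]=E_1$, $[E_2,E_4]=E_1+E_2$, $[E_3,E_4]=E_2+E_3$&$h_{13}=-1$, $h_{22}=h_{44}=1$&(I): $E_4=-d$\\ \hline
\end{tabular}
\caption{Dimension four.}\label{T4}
\end{table}

\clearpage

\end{document}
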